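\documentclass{amsart}
\usepackage{amssymb,mathtools,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\gn}{\mathfrak{n}}
\newcommand{\gp}{\mathfrak{p}}
\newcommand{\gpb}{{\bar{\mathfrak{p}}}}
\newcommand{\gq}{\mathfrak{q}}
\newcommand{\gr}{\mathfrak{r}}
\newcommand{\gX}{\mathfrak{X}}
\newcommand{\bN}{\mathbf{N}}
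\newcommand{\be}{\mathbf{e}}
\newcommand{\bmu}{\boldsymbol{\mu}}
\newcommand{\sgb}{\bar\sigma}
\newcommand{\Mel}{\mathrm{Mel}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\sm}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\begin{document}

\title[Bianchi Eisenstein classes at every prime]{Overconvergent Bianchi Eisenstein classes and Katz $p$-adic $L$-functions at every prime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be an imaginary quadratic field and $p$ any prime. We give a condition under which a $p$-stabilized Bianchi Eisenstein class of weight $(k,\ell)$ lifts to overconvergent cohomology, and we prove that it is necessary when $|k-\ell|\neq1,2$. The lift has a two-variable $p$-adic $L$-function, which we express through Katz $p$-adic $L$-functions. This applies to non-cuspidal base change forms at inert and ramified primes, where the slope is critical.

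At split primes we also prove a Bianchi analogue of the formula of Bella\"iche and Dasgupta for Eisenstein series of critical slope.
\end{abstract}

\maketitle

\section{Introduction}

Fix a prime $p$ and an imaginary quadratic field $K$. A cusp form of small slope has a $p$-adic $L$-function because its modular symbol lifts to a symbol with values in distributions. This is the method of Pollack and Stevens \cite{PS}, which Williams \cite{Wil} carried out for $\mathrm{GL}_2$ over $K$. Certain cuspidal base change forms of critical slope were later treated in \cite{BW,BeW}.

For Eisenstein series over $\Q$, Bella\"iche and Dasgupta \cite{BD} used symbols defined on a subset of the cusps. Palacios \cite{Pal} transported this idea to $K$. He attached a $p$-adic $L$-function to every Bianchi eigenform that has small slope and is \emph{$C$-cuspidal}, a vanishing condition on its constant terms. When $p$ splits and the form is the ordinary $p$-stabilization of the base change of a theta series of $K$, he showed that this function is a product of two Katz $p$-adic $L$-functions. Barrera Salazar and Palacios \cite{BP} then studied ordinary Eisenstein points on the Bianchi eigenvariety, leaving the critical $p$-stabilizations open.

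In this article we construct the lifts explicitly, without a control theorem. We require neither $C$-cuspidality nor base change, and we reach both non-split primes and critical slopes.

\subsection{Lifting Bianchi Eisenstein classes}

Let $\varphi_1,\varphi_2$ be Hecke characters of $K$ of infinity types $(0,-\ell-1)$ and $(-k-1,0)$, where $k,\ell\geqslant0$, with conductors $\gn_1,\gn_2$ prime to $p$. We call such a pair \emph{standard}. These are the infinity types that occur in the Eisenstein cohomology of degree one and weight $(k,\ell)$. A \emph{$p$-stabilization} $\cF$ of the pair is a choice of $U_\gq$-eigenvalue $\lambda_\gq\in\{\varphi_1(\gq),\varphi_2(\gq)\}$ for each $\gq\mid p$.

Let $\gp$ be the prime given by a fixed embedding into $\C_p$, and let $\gpb$ be its conjugate. We allow $\gpb=\gp$. We say that $\cF$ is \emph{adapted} if
\[
\lambda_\gp=\varphi_1(\gp)\quad\text{and}\quad\lambda_\gpb=\varphi_2(\gpb).
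\]
For split $p$, this means that $\cF$ is ordinary. For non-split $p$, it means that $\varphi_1(\gp)=\varphi_2(\gp)$, which forces $k=\ell$. At a non-split prime no $p$-stabilization of a standard pair has small slope, so \cite[Thm.~1.1]{Pal} never applies to it.

Let $D_{k,\ell}$ be the module of locally analytic distributions of weight $(k,\ell)$, and let $\cU$ be the group of tame level $\gn_1\gn_2$ and Iwahori level at $p$. The remaining notation is fixed in Section \ref{s2}.

\begin{theorem}\label{A}
Let $p$ be any prime and let $\cF$ be a $p$-stabilization of a standard pair.

\textup{i)} If $\cF$ is adapted, there is an explicit eigenclass $\xi_\cF\in H^1(\cU,D_{k,\ell})$ for $\cF$ with non-zero classical specialization. Its Mellin transform $L_p(\cF,-)$ is a distribution on $\mathrm{Cl}_K(p^\infty)$. It is a measure if $p$ splits, and has order $\leqslant k+1$ otherwise. For every Hecke character $\psi$ of conductor $\prod_{\gq\mid p}\gq^{t_\gq}$ and infinity type $(q,r)$ with $0\leqslant q\leqslant k$, $0\leqslant r\leqslant\ell$,
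\begin{equation}\label{interp}
L_p(\cF,\tilde\psi)=(-1)^{q+r}c_p\,(-2\pi i\Omega)^{k+\ell+2}\Big[\prod_{\gq\mid p}\frac{Z_\gq(\psi)\tau_\gq(\psi)}{\lambda_\gq^{t_\gq}}\Big]\Lambda(\cF,\psi).
\end{equation}
Here $Z_\gq(\psi)=1-(\lambda_\gq\psi(\gq))^{-1}$ if $t_\gq=0$, and $Z_\gq(\psi)=1$ otherwise. The number $\Omega=\Omega_p/\Omega_\infty$ is the ratio of the CM periods, and $c_p=(N\gp^{1/2}/\lambda_\gp)^{d}$, where $d$ is the exponent of $\gp$ in the different.

\textup{ii)} If $\cF$ is not adapted and $|k-\ell|\notin\{1,2\}$, then every eigenclass for $\cF$ in $H^1(\cU,D_{k,\ell})$ has classical specialization zero.
\end{theorem}

The base change $\theta_{\varphi/K}$ of the theta series of $\varphi$ corresponds to the pair $(\varphi^c,\varphi)$. It has exactly one adapted $p$-stabilization at \emph{every} prime $p$ coprime to the conductor of $\varphi$. So Theorem \ref{A} extends \cite[Thm.~1.2]{Pal} to inert and ramified primes.

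\subsection{Relation with Katz \texorpdfstring{$p$}{p}-adic \texorpdfstring{$L$}{L}-functions}

At critical slope, growth and \eqref{interp} do not determine a distribution. The next theorem supplies the missing values. A $p$-adic Hecke character $\kappa$ has two weights $s(\kappa),\bar s(\kappa)$, which generalize the infinity type. For split $p$, let $L_p^+=L_p^-=L_p$ be the Katz $p$-adic $L$-function. For non-split $p$, there are two functions $L_p^+$ and $L_p^-$, defined on the curves $\bar s\in\Z_{\leqslant0}$ and $s\in\Z_{>0}$ respectively (Section \ref{s3}). Let $\bN$ be the $p$-adic avatar of the norm.

\begin{theorem}\label{B}
Let $\cF$ be as in Theorem \ref{A}\textup{ i)} and let $\kappa$ be a character of $\mathrm{Cl}_K(p^\infty)$. Put $\chi=\tilde\varphi_1\kappa\bN$ and $\chi'=(\tilde\varphi_2\kappa)^c\bN$. If $p$ splits, then $L_p(\cF,\kappa)=L_p(\chi)L_p(\chi')$. If $p$ is inert or ramified and $\chi,\chi'\notin\{1,\bN\}$, then
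\[
L_p(\cF,\kappa)=\begin{cases}L_p^+(\chi)L_p^-(\chi')&\text{if }\bar s(\kappa)\in\{0,\dots,k\},\\ L_p^-(\chi)L_p^+(\chi')&\text{if }s(\kappa)\in\{0,\dots,k\},\end{cases}
\]
and $L_p(\cF,-)$ is the only distribution of order $\leqslant k+1$ with this property.
\end{theorem}

For split $p$, our construction works in every $p$-adic weight, and differential operators then produce classes of critical slope. An \emph{Eisenstein pair} of weight $(k,\ell)$ is an ordered pair $(\varphi_1,\varphi_2)$ of Hecke characters with conductors prime to $p$ and infinity types $(a_i,b_i)$, such that
\[
\{a_1,a_2\}=\{0,-k-1\},\qquad\{b_1,b_2\}=\{0,-\ell-1\},\qquad\varphi_1\varphi_2^{-1}\neq|\cdot|^{\pm1}.
\]

\begin{theorem}\label{C}
Suppose $p$ splits, and let $\cF$ be the $p$-stabilization of an Eisenstein pair with $\lambda_\gp=\varphi_1(\gp)$ and $\lambda_\gpb=\varphi_2(\gpb)$. Put $h_\gq=v_p(\lambda_\gq)$. There is an explicit non-zero eigenclass $\xi_\cF\in H^1(\cU,D_{k,\ell})$ for $\cF$ with Mellin transform
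\[
\kappa\longmapsto\prod_{j=0}^{h_\gp-1}(s(\kappa)-j)\prod_{j=0}^{h_\gpb-1}(\bar s(\kappa)-j)\cdot L_p(\tilde\varphi_1\kappa\bN)\,L_p((\tilde\varphi_2\kappa)^c\bN).
\]
If $(h_\gp,h_\gpb)=(k+1,\ell+1)$, then $\xi_\cF$ comes from a unique overconvergent eigensymbol of level $\cU$ defined on all the cusps.
\end{theorem}

The last case includes the base change of the critical $p$-stabilization of a theta series. We do not prove that the overconvergent eigenspaces of critical slope are one-dimensional: at critical slope, our $p$-adic $L$-functions are those of the classes constructed here.

\subsection{Methods and related work}

We start from a modular symbol built out of products of two Kronecker series. Such cocycles go back to Sczech \cite{Scz} and were developed by Bergeron, Charollois and Garc\'ia \cite{BCG1,BCG2}. Proving cocycle relations by comparing residues is also a known method (see \cite{SV}), and Fl\'orez \cite{Flo} interpolated the cocycle of \cite{BCG1} at split primes. The passage from negative weight to critical slope follows \cite{BD} and Steele's treatment through the Shintani symbol \cite{Ste}; for CM forms over $\Q$ see \cite{LLZ}. One-variable $p$-adic $L$-functions at non-split primes are due to Katz, Boxall and Schneider--Teitelbaum \cite{Ka77,Box,ST}, and have been generalized by Kings and Sprang \cite{KS}.

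The main new step is in Section \ref{nonsplit}. At a non-split prime we obtain two symbols, each analytic in one embedding of $K_\gp$ and locally polynomial in the other. When $\varphi_1(\gp)=\varphi_2(\gp)$, Fourier inversion shows that they agree where both are defined. Together they provide all moments of total degree at most $2k+1$. This is enough to run the Amice--V\'elu argument \cite{AV} at slope $k+1$.

\section{Overconvergent classes and their Mellin transforms}\label{s2}

In this section we fix conventions and extend the Mellin transform from partial symbols to cohomology classes.

\subsection{Notations}

Fix embeddings of $\overline\Q$ into $\C$ and $\C_p$, and identify $\C$ with $\C_p$ compatibly. Let $\cO$ be the ring of integers of $K\subset\C$ and $\mathcal D$ its different. Write $\A_f=K_p\times\A^p$ for the finite adeles of $K$, and $\cO_p=\cO\otimes\Z_p$. The inclusion of $K$ and its conjugate extend to maps $\sigma,\sgb:K_p\to\C_p$, which factor through $K_\gp$ and $K_\gpb$. We fix uniformizers $\varpi_\gq$, with $\varpi_\gp=\varpi_\gpb=p$ if $p$ splits. We write $|\cdot|$ for the adelic norm and its local factors, and $|\cdot|_p$ for the absolute value of $\C_p$.

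The letter $\cS$ denotes locally constant functions of compact support. Let $\be$ be the character of $\A_K/K$ with $\be_\infty(z)=e^{2\pi i(z+\bar z)}$. We put $\widehat F(y)=\int F(x)\be(x\cdot y)\,dx$, with the self-dual measure. On $\A_f^\times$ we give $\widehat\cO^\times$ volume $1$, and on the compact group $K^\times\backslash\A_f^\times$ we use the quotient measure. We only integrate locally constant functions on this group.

A Hecke character $\psi$ has infinity type $(a,b)$ if $\psi_\infty(z)=z^a\bar z^b$. We put $\psi(\gq)=0$ at ramified primes, and $\psi^c(t)=\psi(\bar t)$. If $t$ and $d$ are the exponents of $\gq$ in the conductor of $\psi$ and in $\mathcal D$, put
\[
\tau_\gq(\psi)=\sum_{y\in(\cO/\gq^t)^\times}\psi_\gq(y\varpi_\gq^{-t-d})\,\be_\gq(y\varpi_\gq^{-t-d}).
\]
A \emph{$p$-adic Hecke character} is a continuous character $\chi:K^\times\backslash\A_f^\times\to\C_p^\times$. Its weights are defined by $\chi=\sigma^{s(\chi)}\sgb^{\bar s(\chi)}$ near $1\in\cO_p^\times$. The avatar of $\psi$ is $\tilde\psi(t)=\psi(t)\sigma(t)^a\sgb(t)^b$. Let $\gX$ be the rigid space of characters of $\mathrm{Cl}_K(p^\infty)$, a finite union of open bidiscs.

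For a $p$-stabilization $\cF$ of $(\varphi_1,\varphi_2)$, let $L(\cF,\psi,s)$ be the product $L(\varphi_1\psi,s)L(\varphi_2\psi,s)$ with its factor at each $\gq\mid p$ replaced by $(1-\lambda_\gq\psi(\gq)N\gq^{-s})^{-1}$. As in \cite{Pal}, for $\psi$ of infinity type $(q,r)$ put
\[
\Lambda(\cF,\psi)=q!\,r!\,(2\pi i)^{-q-r-2}L(\cF,\psi,1).
\]

\subsection{Locally analytic distributions}

Let $G=\mathrm{GL}_2$, with upper triangular Borel subgroup $B$ and unipotent radical $N$. Let $\Sigma$ be the monoid of matrices $\sm abcd\in M_2(\cO_p)\cap G(K_p)$ with $d$ a unit and $c$ in every prime above $p$. Its group of units is the Iwahori subgroup $I_p$.

A \emph{weight} is a pair of continuous characters $\nu$ of $\cO_p^\times$ and $\epsilon$ of $K_p^\times$, with $\epsilon(\varpi_\gq)=1$. The monoid $\Sigma$ acts on the space $A$ of locally analytic functions $\cO_p\to\C_p$ by
\[
(h|\gamma)(z)=\epsilon(\det\gamma)\,\nu(cz+d)\,h\Big(\frac{az+b}{cz+d}\Big),
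\]
and so acts on the left on the dual $D=D_{\nu,\epsilon}$. We extend $h\in A$ by zero to $K_p$. The weight $(k,\ell)$ is $(\sigma^k\sgb^\ell,1)$. In this weight we have submodules $V\subset A^{\rm lp}\subset A$, consisting of the functions that are polynomial, respectively locally polynomial, of degree $\leqslant k$ in $\sigma(z)$ and $\leqslant\ell$ in $\sgb(z)$. \emph{Specialization} is the map $D_{k,\ell}\to V^*$.

Let $\|h\|_n$ be the largest Gauss norm of the series $h(j+p^nz)$, for $j\in\cO_p$, in the variables $\sigma(z),\sgb(z)$. It is defined for large $n$ and is non-increasing in $n$. In weight $(k,\ell)$ it is $I_p$-invariant. A distribution $\mu$ has \emph{order $\leqslant r$} if there is a constant $c$ with $|\mu(h)|_p\leqslant c\,p^{nr}\|h\|_n$ for all $n$ and $h$. The Amice transform identifies $D$ with the ring of analytic functions on the open bidisc. Order $\leqslant r$ then means that the supremum on the bidisc of radius $\rho$ is $O((1-\rho)^{-r})$. The same notions apply on $\mathrm{Cl}_K(p^\infty)$.

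\subsection{Partial symbols}

For an open compact subgroup $\cU'=\cU'^pI_p$ and a left $\Sigma$-module $M$, let $\cA(M)$ be the space of functions $F:G(\A_f)\to M$ with $F(gu)=u_p^{-1}F(g)$ for $u\in\cU'$. Put $H^i(\cU',M)=H^i(G(K),\cA(M))$. The group $G(\A^p)$ and the centre act on the limit over $\cU'^p$ by right translation, and the $\cU'^p$-invariants of this limit are $H^i(\cU',M)$. The operator $T_\gq$ is the double coset of $\diag(\varpi_\gq,1)$. For $\gq\mid p$,
\[
(U_\gq F)(g)=\sum_{j\bmod\gq}\gamma_jF(g\gamma_j),\qquad\gamma_j=\sm{\varpi_\gq}j01\in G(K_\gq).
\]
If $p\cO=\prod\gq^{e_\gq}$, put $U_p=\prod U_\gq^{e_\gq}$ and $\lambda_p=\prod\lambda_\gq^{e_\gq}$.

For $\gn=\gn_1\gn_2$, the level in the introduction is $\cU=\cU^pI_p$. Here $\cU^p$ consists of the matrices with unit determinant, $a$ and $d$ integral, $b\in\mathcal D^{-1}$, $c\in\gn\mathcal D$ and $d\equiv1\bmod\gn$. It is conjugate to the usual $K_1(\gn)$. An \emph{eigenclass for $\cF$} has central character $\tilde\varphi_1\tilde\varphi_2\bN$, has $T_\gq$-eigenvalue $\varphi_1(\gq)+\varphi_2(\gq)$ for $\gq\nmid\gn p$, and has $U_\gq$-eigenvalue $\lambda_\gq$ for $\gq\mid p$.

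\begin{definition}
Let $C\subset\PP^1(\A^p)$ be non-empty, open and $\cU'^p$-stable. A \emph{partial symbol} on $C$ assigns an element $\Psi(g)\{a,b\}\in D$ to each $g\in G(\A_f)$ and $a,b\in\PP^1(K)\cap g^pC$. We require it to be additive in the divisor $(a)-(b)$, and to satisfy
\[
\Psi(\gamma gu)\{\gamma a,\gamma b\}=u_p^{-1}\Psi(g)\{a,b\}\qquad(\gamma\in G(K),\ u\in\cU').
\]
If $0,\infty\in C$, its \emph{Mellin transform} is the distribution on $\mathrm{Cl}_K(p^\infty)$ given by
\[
\Mel(\Psi)(\kappa)=\int_{K^\times\backslash\A_f^\times}\kappa(y)\,\Psi(\diag(y,1))\{0,\infty\}\big(\kappa\epsilon^{-1}\mathbf 1_{\cO_p^\times}\big)\,d^\times y .
\]
\end{definition}

This is an adelic form of the definitions in \cite{BD,Pal}. Consider the right $\cU'$-equivariant functions $\beta(g,a)\in D$, where $a\in\PP^1(K)\cap g^pC$. By weak approximation, those independent of $a$ form a copy of $\cA(D)$. Partial symbols are the $G(K)$-invariants of the quotient. The connecting map therefore attaches to $\Psi$ a class $[\Psi]\in H^1(\cU',D)$. This is compatible with Hecke operators, with right translation and with shrinking $C$.

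\begin{lemma}\label{bdrysym}
Let $\Psi$ be a partial symbol with $0,\infty\in C$.

\textup{i)} If $[\Psi]=0$, then $\Mel(\Psi)=0$.

\textup{ii)} Suppose that the weight is $(k,\ell)$, that $U_p\Psi=\lambda\Psi$ with $\lambda\neq0$, and that $[\Psi]$ has specialization zero. Then $\Mel(\Psi)$ vanishes at all but finitely many characters of finite order.
\end{lemma}

\begin{proof}
i) We have $\Psi(g)\{a,b\}=\beta(g,a)-\beta(g,b)$ with $\beta$ invariant under $G(K)$. Let $g$ be diagonal. Then $\beta(g,\infty)$ is invariant under an open group of translations, so it is zero because the Amice algebra is a domain. Similarly, $\beta(g,0)$ is invariant under an open group of lower unipotent matrices. On functions supported on $\cO_p^\times$, the involution $h\mapsto\nu(z)h(1/z)$ turns these matrices into translations. Hence $\beta(g,0)$ vanishes on $\cO_p^\times$.

ii) Let $M$ be the kernel of $(A^{\rm lp})^*\to V^*$. For $F\in\cA(M)$ and $h\in A^{\rm lp}$, we have $(U_p^nF)(g)(h)=0$ once $n$ is large in terms of $h$. So $U_p-\lambda$ is invertible on $\cA(M)$. It is then invertible on $H^1(\cU',M)$, and on the quotient of this space by the finite-dimensional image of $H^0(\cU',V^*)$. Hence $[\Psi]$ maps to zero in $H^1(\cU',(A^{\rm lp})^*)$, and we obtain $\beta$ as in i), with values in $(A^{\rm lp})^*$.

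A functional invariant under an open group of translations kills every polynomial multiple of an additive character that is non-trivial on that group. If $\kappa$ has finite order and large conductor, then $\kappa\mathbf 1_{\cO_p^\times}$ and its image under the involution are sums of such functions. Only finitely many $g$ enter the Mellin transform, so the result follows.
\end{proof}

For a finite sum $R=\sum c_y\diag(y,1)$ with $y\in(\A^p)^\times$, put $R(\kappa)=\sum c_y\kappa(y)^{-1}$. Then $\Mel(R\Psi)(\kappa)=R(\kappa)\Mel(\Psi)(\kappa)$.

\begin{definition}\label{melclass}
Let $\xi\in H^1(\cU,D)$. Suppose that $R\xi=[\Psi]$, where $0,\infty\in C$ and $R(\kappa)$ is not identically zero on any component of $\gX$. The \emph{Mellin transform} of $\xi$ is the meromorphic function $\Mel(\xi)=\Mel(\Psi)/R$ on $\gX$.
\end{definition}

Two choices $(R,\Psi)$ and $(R',\Psi')$ give the same function, by Lemma \ref{bdrysym} i) applied to $R'\Psi-R\Psi'$. The use of such linear combinations comes from \cite{BD}, and was suggested for Bianchi forms in \cite[\S4.4]{Pal}.

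\section{Kronecker series and Katz \texorpdfstring{$p$}{p}-adic \texorpdfstring{$L$}{L}-functions}\label{s3}

In this section we express the $p$-adic interpolation of Hecke $L$-values in terms of test functions, for every $p$.

\subsection{Kronecker series}

Let $\cS^0$ denote the space of functions $F\in\cS$ with $F(0)=0$ and $\int F=0$. For $F\in\cS(\A_f)$ and $m,n\geqslant0$, define by analytic continuation
\[
e_{m,n}(F)=m!\sum_{x\in K^\times}F(x)\frac{\bar x^n}{x^{m+1}}(x\bar x)^{-s}\Big|_{s=0}.
\]
Put $F^\dagger(x)=-i\widehat F(-\bar x)$. For $F\in\cS^0(\A_f)$, the functional equation of these series \cite[Ch.~VIII]{Weil} reads
\begin{equation}\label{fe}
(-2\pi i)^ne_{m,n}(F)=(-1)^n(-2\pi i)^me_{n,m}(F^\dagger).
\end{equation}
The constant comes from Poisson summation, since the Fourier transform of $m!\,\bar x^nx^{-m-1}$ on $\C$ is $i(-1)^n(2\pi i)^{m-n}n!\,y^m\bar y^{-n-1}$.

For $w\in\C$, let $\chi_w$ be the unitary character $x\mapsto\exp(\bar xw-x\bar w)$.

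\begin{lemma}\label{kron}
Suppose $\int F=0$. For small $w$ there is a meromorphic function $z\mapsto\Theta_F(z,w)$, linear in $F$ and smooth in $w$, with the following properties.

\textup{i)} Its poles are simple and lie in $K$, and its residue at $x$ is $-F(x)\chi_w(x)$.

\textup{ii)} $\Theta_F(z+y,w)=\chi_w(y)\Theta_{F(\cdot+y)}(z,w)$ for $y\in K$.

\textup{iii)} If $F(0)=0$, then $\partial_z^m\partial_w^n\Theta_F(0,0)=e_{m,n}(F)$.
\end{lemma}

\begin{proof}
We define $\Theta_F$ as the value at $s=0$ of $\sum F(x)\chi_w(x)g(x)$, where $g(x)=(x\bar x)^{-s}/(x-z)$ and the numerator is read as $1$ at $x=0$. To continue this sum, write $F$ as a combination of non-trivial finite order characters $\varepsilon$ of a lattice in $K$. For each $\varepsilon$ choose $x_0$ with $\varepsilon(x_0)\neq1$. Put $\theta=\varepsilon\chi_w$ and $\Delta g(x)=g(x)-g(x-x_0)$. For $\mathrm{Re}\,s\gg0$,
\[
\sum\theta(x)g(x)=(1-\theta(x_0))^{-r}\sum\theta(x)\Delta^rg(x).
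\]
Each application of $\Delta$ gains one order of decay. So for large $r$, the right side and any prescribed derivatives of it in $z,w,\bar w$ converge normally for $\mathrm{Re}\,s>-1$. This gives the continuation and iii). At $s=0$ we have $g(x)=1/(x-z)$, and i) and ii) can be read off the right side.
\end{proof}

\subsection{\texorpdfstring{$p$}{p}-adic interpolation}

Let $\cP=\C[u,v]\otimes\cS(K_p)$. We embed $\cP$ as a dense subspace of two spaces $\cT^+,\cT^-$ of compactly supported locally analytic functions.

If $p$ splits, both are the space of such functions of $(u,v)\in\Q_p^2$. We identify $Q\otimes P\phi$ with $Q\phi$, where $P\phi(x)=\int\phi(u,x_\gpb)\be_\gp(ux_\gp)\,du$.

If $p$ does not split, $\cT^+$ consists of the polynomials in $v$ whose coefficients are locally $\sigma$-analytic functions of $y\in K_p$. We identify $Q\otimes\widehat\phi$ with $Q(\sigma(y),v)\phi(y)$. The space $\cT^-$ consists of the polynomials in $u$ whose coefficients are locally $\sgb$-analytic functions of $x\in K_p$. We identify $Q\otimes\phi$ with $Q(u,\sgb(x))\phi(x)$.

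The group $\A_f^\times$ acts on $\cP\otimes\cS(\A^p)$, and by continuity on $\cT^\pm\otimes\cS(\A^p)$, by
\[
t\cdot(Q\otimes F)=\sigma(t)^{-1}Q(\sigma(t)^{-1}u,\sgb(t)v)\otimes F(t\,\cdot).
\]
Put $W(Q\otimes F)=Q(v,-u)\otimes F^\dagger$. Then
\begin{equation}\label{Wt}
W(t\cdot\Phi)=\bN(t)^{-1}\,\bar t^{\,-1}\cdot W\Phi .
\end{equation}
We write $W(\phi\otimes f)=W_p\phi\otimes f^\dagger$, keeping the factor $-i$ in $f^\dagger$. The map $W_p$ extends to isomorphisms $\cT^\pm\to\cT^\mp$. In the split case it sends $\phi$ to $\phi(v,-u)$. In the non-split case it sends $\phi\in\cT^+$ to $\phi(\bar x,-u)$, and $\phi\in\cT^-$ to $\phi(-\bar y,v)$.

Given $\Omega\neq0$, define a functional on $\cP\otimes\cS^0(\A^p)$ by
\[
\mu(u^mv^n\otimes F)=\Omega^{m+n+1}(-2\pi i)^ne_{m,n}(F).
\]
It is invariant under $K^\times$, and by \eqref{fe} it is invariant under $W$.

\begin{theorem}\label{katz}
There is $\Omega\neq0$ such that, for every $f\in\cS^0(\A^p)$, the functional $\mu(\cdot\otimes f)$ extends continuously to $\cT^+$ and to $\cT^-$. If $p$ splits, it is a measure on every compact open subset of $\Q_p^2$.
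\end{theorem}

\begin{proof}
\emph{Split case.} This is Katz's Eisenstein measure evaluated at a CM point \cite[Chs.~V, VI, VIII]{Ka76}; see also \cite[Ch.~III]{Ka78} and \cite{BK}. We explain why the condition on $f$ replaces his smoothing operator.

After scaling by $K^\times$, we may assume that $\Phi=Q\phi$ is supported on $\Z_p^2$ and that $f$ is a function on $\cO/M\cO\cong(\Z/M)^2$. Katz shows that $\mu(\Phi\otimes f)$ is the value at $\C/\cO$ of a $p$-adic modular form. After rescaling $u$ and $v$ by units, its $q$-expansion is
\[
c+\sum_{dd'>0}\mathrm{sgn}(d)\,\Phi(d,d')f'(d,d')\,q^{dd'/M}.
\]
Here $f'$ is a partial Fourier transform of $f$. The constant $c$ is half the sum of the values at $s=0$ of $\sum_{d\neq0}\mathrm{sgn}(d)(\Phi f')(d,0)|d|_\infty^{-s}$ and of the same series along the other axis. The condition $f\in\cS^0$ says that $f'(\cdot,0)$ and $f'(0,\cdot)$ have mean zero. So $c$ is the integral of $\Phi$ against Kubota--Leopoldt measures on the two axes. All coefficients are thus bounded by a constant times $\sup|\Phi|_p$, and the $q$-expansion principle gives the claim.

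\emph{Non-split case.} Using $W$, it suffices to treat $\cT^+$. After scaling, we may restrict to functions supported on $\mathcal D^{-1}\cO_p$, and assume that $f$ is invariant under translation by $\widehat\cO^p$. Fix $n$ and put $F=\mathbf 1_{\cO_p}\otimes f$.

Let $E=\C/\cO$. Its universal vector extension is $E^\natural=\C^2/\{(\alpha,\bar\alpha):\alpha\in\cO\}$, with coordinates $(z,z')$. By Lemma \ref{kron} ii),
\[
H(z,z')=\partial_w^n\big(e^{-z'w}\Theta_F(z,w)\big)\big|_{w=0}
\]
is a meromorphic function on $E^\natural$. It is polynomial along the fibres over $E$, so it is rational by GAGA. Its poles lie above non-zero torsion points of order prime to $p$. If $\eta\in K$ is integral outside $p$, the same lemma gives
\begin{equation}\label{Hval}
\partial_z^mH(\eta,\bar\eta)=e_{m,n}(\mathbf 1_{-\eta+\cO_p}\otimes f).
\end{equation}

Now view these algebraic objects over $\C_p$, where $E$ has good supersingular reduction. Let $X$ be the residue disc of the origin, which contains all the $p$-power torsion. Choose an algebraic section $s_0$ of $E^\natural\to E$ that is regular on $X$. For each affinoid $X'\subset X$, the sets $p^rs_0(X')$ shrink to the identity. So $\log\circ s_0=p^{-r}\log\circ\,p^rs_0$ is rigid analytic on $X$.

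Subtract from $s_0$, in the subgroup $\mathbb G_a$, the $z'$-coordinate of this logarithm. We obtain a rigid analytic section $s_1$, and $s_1(P)$ is the unique point above $P$ whose logarithm has $z'=0$. Hence $s_1$ is a homomorphism. It sends $\partial_z$ to $\partial_z$, and it sends the torsion point $\eta$ to the torsion point $(\eta,\bar\eta)$. The function $H\circ s_1$ is rigid analytic on $X$. (For related functions, see \cite{BFK}.)

Over $\cO_{\C_p}$, the formal group of $E$ is a Lubin--Tate group for $K_\gp$. By \cite[Thms.~2.3 and 3.6]{ST}, there is an $\cO_p$-equivariant isomorphism $P\mapsto\kappa_P$ from $X$ to the variety of locally $\sigma$-analytic characters of $\mathcal D^{-1}\cO_p$. Moreover, every rigid function on $X$ has the form $P\mapsto\mu'(\kappa_P)$ for a locally $\sigma$-analytic distribution $\mu'$. Multiplying the isomorphism by a unit, we arrange that $\kappa_\eta(y)=\be_\gp(y\eta)$ for torsion points $\eta$. Define $\Omega$ by $\Omega\,\partial_z\kappa_P(y)=\sigma(y)\kappa_P(y)$.

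Let $\mu'$ correspond to $H\circ s_1$. By \eqref{Hval},
\[
\mu'\big(\sigma(y)^m\be_\gp(y\eta)\big)=\Omega^me_{m,n}(\mathbf 1_{-\eta+\cO_p}\otimes f).
\]
The Fourier transform of $\be_\gp(y\eta)\mathbf 1_{\mathcal D^{-1}\cO_p}(y)$ is a fixed multiple of $\mathbf 1_{-\eta+\cO_p}$. So a multiple of $\mu'$ is the required extension on the coefficient of $v^n$.
\end{proof}

\begin{remark}
If $\Omega_\infty dz$ is an algebraic differential on $\C/\cO$, then $\Omega=\Omega_p/\Omega_\infty$ for the corresponding $p$-adic period $\Omega_p$. By Damerell's theorem, $(2\pi i)^ne_{m,n}(F)/\Omega_\infty^{m+n+1}$ is algebraic when $F$ has algebraic values. So once $\Omega_p$ is chosen, $\mu$ depends only on our two embeddings of $\overline\Q$, and not on the identification of $\C$ with $\C_p$.
\end{remark}

\subsection{The functions \texorpdfstring{$L_p^\pm$}{Lp}}

Let $\chi$ be a $p$-adic Hecke character. Define $\phi_\chi^\pm\in\cT^\pm$, supported where the $p$-adic variables are units, by
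\begin{align*}
\phi_\chi^\pm(u,v)&=\chi_\gp(u)u^{-1}\chi_\gpb(v)^{-1}&&\text{for $p$ split},\\
\phi_\chi^+(y,v)&=\chi(y)\sigma(y)^{-1}(\sgb(y)v)^n&&\text{for $p$ non-split, }\bar s(\chi)=-n\in\Z_{\leqslant0},\\
\phi_\chi^-(x,u)&=\chi(x)^{-1}\sigma(x)(\sigma(x)u)^m&&\text{for $p$ non-split, }s(\chi)=m+1\in\Z_{>0}.
\end{align*}
The group $\cO_p^\times$ acts on these vectors by $\chi^{-1}$. So for $f\in\cS^0(\A^p)$ we may put
\[
Z^\pm(f,\chi)=\int_{K^\times\backslash\A_f^\times}\chi(t)\,\mu\big(t\cdot(\phi_\chi^\pm\otimes f)\big)\,d^\times t .
\]

Let $\gq\nmid p$ be a prime at which $\chi$ is unramified. Put $[\gq]f=f(\varpi_\gq^{-1}\cdot)$ and $r_\gq=(1-[\gq])(1-N\gq\,[\gq])$. The operator $r_\gq$ maps $\cS(\A^p)$ into $\cS^0(\A^p)$, and it multiplies $Z^\pm(\cdot,\chi)$ by
\[
r_\gq(\chi)=(1-\chi(\gq))(1-N\gq\,\chi(\gq)).
\]
If $\chi\notin\{1,\bN\}$, this is non-zero for some $\gq$, by Chebotarev's theorem and because no group is the union of two proper subgroups.

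Let $f_\chi\in\cS(\A^p)$ have local factor $\chi^{-1}\mathbf 1_{\cO_\gr^\times}$ at the primes $\gr$ where $\chi$ ramifies, and $\mathbf 1_{\cO_\gr}$ elsewhere. For $\chi\notin\{1,\bN\}$, define
\[
L_p^\pm(\chi)=Z^\pm(r_\gq f_\chi,\chi)/r_\gq(\chi).
\]
This is independent of $\gq$ because the operators $r_\gq$ commute.

\begin{proposition}\label{katzinterp}
Let $\psi$ be a Hecke character of infinity type $(a,b)$ with $a>0\geqslant b$. Let $t$ and $d$ be the exponents of $\gp$ in its conductor and in $\mathcal D$. Put
\[
E^-(\psi)=1-\psi(\gpb),\qquad E^+(\psi)=\frac{\tau_\gp(\psi)}{N\gp^{t+d/2}}\cdot\begin{cases}1-(N\gp\,\psi(\gp))^{-1}&\text{if }t=0,\\1&\text{if }t>0.\end{cases}
\]
If $p$ does not split, then
\[
L_p^\pm(\tilde\psi)=\Omega^{a-b}(-2\pi i)^{-b}(a-1)!\,E^\pm(\psi)L(\psi,0).
\]
If $p$ splits, the same formula holds with $E^+(\psi)E^-(\psi)$ in place of $E^\pm(\psi)$.
\end{proposition}

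\begin{proof}
Here $\phi^\pm_{\tilde\psi}=u^{a-1}v^{-b}\otimes F_p$ lies in $\cP$. Unfolding the sum that defines $e_{a-1,-b}$ gives
\[
Z^\pm(f,\tilde\psi)=\Omega^{a-b}(-2\pi i)^{-b}(a-1)!\int_{\A_f^\times}(F_p\otimes f)(x)\,\psi(x)|x|^s\,d^\times x\,\Big|_{s=0}.
\]
The function $f_{\tilde\psi}$ contributes the Euler factors outside $p$. Each local factor of $F_p$ is either $\psi^{-1}\mathbf 1_{\cO_\gpb^\times}$ or the Fourier transform of $\psi\mathbf 1_{\cO_\gp^\times}$. The first contributes $1$. The second contributes $\sum_j\int_{\cO_\gp^\times}\psi(\varpi_\gp^jy)\be(\varpi_\gp^jy)\,dy$, which is $E^+(\psi)$ times the Euler factor at $\gp$.
\end{proof}

So for split $p$ we recover, up to normalization, the $p$-adic $L$-function of Katz and Hida--Tilouine \cite{Ka78,HT}. It is a measure, so it is also defined at $1$ and $\bN$. By the proposition, it is not identically zero on any component.

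\section{The Eisenstein modular symbol}

In this section we show that $\mu\otimes\mu$ is the value at $\{0,\infty\}$ of a modular symbol.

Let $\cP_2=\cP\otimes\cP$, and define $\cT_2^\pm$ like $\cT^\pm$ with every variable doubled. Writing the variables as row vectors, $G(\A_f)$ acts on $\cP_2\otimes\cS((\A^p)^2)$ by
\[
g\cdot(Q\otimes F)=\sigma(\det g)^{-1}Q\big(u\,\sigma({}^tg^{-1}),\,v\,\sgb(g)\big)\otimes F(xg).
\]
This action extends by continuity to $\cT_2^\pm\otimes\cS((\A^p)^2)$.

To a point $a\in\PP^1$, attach the line $L_a$ of row vectors that kill it. Thus $L_0$ is spanned by $(1,0)$, $L_\infty$ is spanned by $(0,1)$, and $L_{ga}=L_ag^{-1}$.

\begin{definition}
A point $a\in\PP^1(\A^p)$ is \emph{good} for $f\in\cS((\A^p)^2)$ if $f$ vanishes on $L_a$ and has integral zero over every translate of $L_a$.
\end{definition}

The points $0$ and $\infty$ are both good exactly when $f\in\cS^0\otimes\cS^0$. So if $\gamma\in G(K)$ and the cusps $\gamma0,\gamma\infty$ are good for $f$, we may put
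\[
\bmu\{\gamma0,\gamma\infty\}(\Phi\otimes f)=(\mu\otimes\mu)\big(\gamma^{-1}\cdot(\Phi\otimes f)\big)\qquad(\Phi\in\cT_2^\pm).
\]
This depends only on the two cusps, because $\mu$ is $K^\times$-invariant. We also put $\bmu\{a,a\}=0$. By construction, $\bmu$ is $G(K)$-invariant.

\begin{proposition}\label{threeterm}
If $a,b,c\in\PP^1(K)$ are good for $f$, then $\bmu\{a,b\}+\bmu\{b,c\}+\bmu\{c,a\}$ vanishes on $\cT_2^\pm\otimes f$.
\end{proposition}

\begin{proof}
By density, it suffices to treat $Q\otimes F$ with $F=F_p\otimes f$. On $\cS^0\otimes\cS^0$, define $\Theta$ bilinearly by $\Theta_{F_1\otimes F_2}(z,w)=\Theta_{F_1}(z_1,w_1)\Theta_{F_2}(z_2,w_2)$. For $(a,b)=(\gamma0,\gamma\infty)$, put $F'=F(\cdot\,\gamma^{-1})$ and
\[
k_{a,b}(z,w)=\det\gamma\cdot\Theta_{F'}(z\gamma,\,w\,{}^t\bar\gamma^{-1}).
\]
Put $k_{a,a}=0$. These functions are regular near $z=0$, and the chain rule gives
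\[
\bmu\{a,b\}(Q\otimes F)=\Omega^2\,Q(\Omega\partial_z,-2\pi i\Omega\partial_w)\,k_{a,b}(0,0).
\]
So it suffices to prove that $k_{a,b}+k_{b,c}+k_{c,a}=0$ for small $w$.

Let $\Lambda\subset K^2$ be a lattice of periods of $F$, and put $\chi_w(x)=\chi_{w_1}(x_1)\chi_{w_2}(x_2)$. By continuity, we may assume that $\chi_w$ is non-trivial on the intersection of $\Lambda$ with each of $L_a,L_b,L_c$.

Consider the form $\omega_{a,b}=k_{a,b}\,dz_1\wedge dz_2$. Translation by $x\in\Lambda$ multiplies it by $\chi_w(x)$. It has simple poles along a locally finite family of $K$-rational translates of $L_a$ and $L_b$. Define residues by writing the logarithmic differential on the right. In the coordinates $z\gamma$, Lemma \ref{kron} shows that the residue of $\omega_{a,b}$ along a translate of $L_a$ is a meromorphic $1$-form with simple poles, whose residue at each $x\in K^2$ on that line is $F(x)\chi_w(x)$. Along a translate of $L_b$, the same holds with the opposite sign.

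These $1$-forms transform by $\chi_w$ under $\Lambda\cap L_a$ or $\Lambda\cap L_b$. A holomorphic function that transforms by a non-trivial unitary character of a full lattice is bounded, hence constant, hence zero. So the $1$-forms are determined by their residues. It follows that all residues of $\omega_{a,b}+\omega_{b,c}+\omega_{c,a}$ cancel. The sum is therefore holomorphic outside a discrete set, and so on all of $\C^2$. It transforms by $\chi_w$ under $\Lambda$, so it is zero.
\end{proof}

\section{\texorpdfstring{$p$}{p}-adic \texorpdfstring{$L$}{L}-functions of Bianchi Eisenstein classes}

In this section we construct the eigenclasses and prove Theorem \ref{A} i) and Theorem \ref{B}. We work in one of two situations.

\smallskip
\noindent\textbf{(S)} The prime $p$ splits, and $\chi_1,\chi_2$ are any $p$-adic Hecke characters with $\chi_1\chi_2^{-1}\neq\bN^{\pm1}$. The weight $(\nu,\epsilon)$ is $(\chi_1\chi_2^{-1}\bN^{-1},\chi_1^{-1})$ on $\cO_\gp^\times$, and $(\chi_2\chi_1^{-1}\bN^{-1},\chi_2^{-1})$ on $\cO_\gpb^\times$. We put $\lambda_\gp=\chi_1(\varpi_\gp)$ and $\lambda_\gpb=\chi_2(\varpi_\gpb)$.

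\smallskip
\noindent\textbf{(N)} The prime $p$ does not split, and $\chi_i=\tilde\varphi_i$ for a standard pair with $\varphi_1(\gp)=\varphi_2(\gp)=\lambda_\gp$. The weight is $(k,k)$.

\smallskip
Thus $v_p(\lambda_p)$ is $0$ in (S) and $k+1$ in (N). We write $\gn_i$ for the prime-to-$p$ conductor of $\chi_i$. For $\kappa\in\gX$, put $\chi=\chi_1\kappa\bN$ and $\chi'=(\chi_2\kappa)^c\bN$. In (N), formulas with the upper sign are asserted when $\bar s(\kappa)\in\{0,\dots,k\}$, and formulas with the lower sign when $s(\kappa)\in\{0,\dots,k\}$. We twist the action on test functions by setting $g*\Phi=\chi_1\bN(\det g)\,g\cdot\Phi$.

\begin{proposition}\label{symbol}
Let $f\in\cS((\A^p)^2)$ be fixed by $\cU'^p$, and suppose that all points of $C$ are good for $f$. There is a partial symbol $\Psi_f$ on $C$, linear in $f$ and compatible with shrinking $C$ and $\cU'^p$, with the following properties.

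\textup{i)} $\Psi_{g*f}=g\Psi_f$ for $g\in G(\A^p)$, and $\Psi_f$ has central character $\chi_1\chi_2\bN$.

\textup{ii)} $U_\gq\Psi_f=\lambda_\gq\Psi_f$ for $\gq\mid p$, and the values of $\Psi_f$ have order $\leqslant v_p(\lambda_p)$.

\textup{iii)} If $f=f_1\otimes f_2$ with $f_i\in\cS^0(\A^p)$, then $\Mel(\Psi_f)(\kappa)=Z^\pm(f_1,\chi)\,Z^\mp(f_2^\dagger,\chi')$.
\end{proposition}

The construction imitates Godement's sections. Put $\omega=\chi_1\chi_2^{-1}\bN$. Suppose that an open subgroup of the central $\cO_p^\times$ acts on $\Phi\in\cT_2^\pm$ by $\omega^{-1}$, for the untwisted action. Define
\[
J(\Phi)(g)\{a,b\}=\int_{K^\times\backslash\A_f^\times}\omega(t)\,\bmu\{a,b\}\big(t\cdot(g*(\Phi\otimes f))\big)\,d^\times t .
\]
This expression is $G(K)$-invariant, and it is additive by Proposition \ref{threeterm}. It has property i), and $J(t\cdot\Phi)=\omega(t)^{-1}J(\Phi)$ for $t\in K_p^\times$. It remains to choose $\Phi$ in terms of $h\in A$.

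\subsection{Split primes}

\begin{proof}[Proof of Proposition \ref{symbol} in situation \textup{(S)}]
Put $\Psi_f(\cdot)(h)=J(\Phi_h)$, where
\[
\Phi_h(u,v)=\mathbf 1_{\Z_p^\times}(u_2)\mathbf 1_{\Z_p^\times}(v_1)\,\nu(u_2,v_1)\,h(u_1/u_2,\,-v_2/v_1).
\]
On $\cT_2^\pm$, the action of $g\in G(K_p)$ is
\[
g\cdot\Phi(u,v)=(\det g_\gp\,|\det g_\gp|)^{-1}\Phi(u\,{}^tg_\gp^{-1},\,vg_\gpb).
\]
So the central units act on $\Phi_h$ by $\omega^{-1}$. We also have
\[
(z,1)\,{}^t\gamma=(az+b,\,cz+d),\qquad(1,-z)\gamma^{-1}=(\det\gamma)^{-1}(cz+d,\,-az-b).
\]
With our choice of weight, these identities give $\gamma^{-1}*\Phi_h=\Phi_{h|\gamma}$ for $\gamma\in I_p$. Hence $\Psi_f$ is a partial symbol. Its values are measures by Theorem \ref{katz}.

The operator $U_\gq$ replaces $\Phi_h$ by $\sum_j\gamma_j*\Phi_{h|\gamma_j}$. Let $h_j$ be the restriction of $h$ to $\{z\equiv j\bmod\gq\}$. For $\gq=\gp$ we have $\gamma_j\cdot\Phi_{h|\gamma_j}=\Phi_{h_j}$, so the eigenvalue is $\chi_1(\varpi_\gp)$. For $\gq=\gpb$ we have $\gamma_j\cdot\Phi_{h|\gamma_j}=\varpi_\gpb\cdot\Phi_{h_j}$, so the eigenvalue is $\chi_1\omega^{-1}(\varpi_\gpb)=\chi_2(\varpi_\gpb)$.

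For $h=\kappa\epsilon^{-1}\mathbf 1_{\cO_p^\times}$ we find $\Phi_h=\phi^+_\chi\otimes\phi'$, where $\phi'(u,v)=(\chi_2\kappa\bN)_\gp(u)^{-1}(\chi_2\kappa)_\gpb(-v)$ on units. Thus $W_p\phi'=\phi^-_{\chi'}$. In the double integral defining $\Mel(\Psi_f)(\kappa)$, substitute $(t_1,t_2)=(ty,t)$. The integral becomes
\begin{equation}\label{factor}
Z^+(f_1,\chi)\cdot\int(\chi_2\kappa)^{-1}(t_2)\,\mu\big(t_2\cdot(\phi'\otimes f_2)\big)\,d^\times t_2 .
\end{equation}
By $\mu\circ W=\mu$ and \eqref{Wt}, the second factor is $Z^-(f_2^\dagger,\chi')$.
\end{proof}

\subsection{Inert and ramified primes}\label{nonsplit}

\begin{proof}[Proof of Proposition \ref{symbol} in situation \textup{(N)}]
\emph{Step 1: two partial lifts.} Let $A^+\subset A$ consist of the functions $\sum_{r=0}^kh_r\sgb^r$ with each $h_r$ locally $\sigma$-analytic. Let $A^-$ consist of the functions $\sum_{q=0}^kh_q\sigma^q$ with each $h_q$ locally $\sgb$-analytic. Both are $\Sigma$-submodules. Their intersection is $A^{\rm lp}$, which is dense in each. For $h\in A^\pm$, define $\Phi_h^\pm\in\cT_2^\pm$ by
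\begin{align*}
\Phi_h^+(y,v)&=\mathbf 1_{\cO_p^\times}(y_2)\,\sigma(y_2)^k\sum_rh_r(y_1/y_2)\,(-v_2)^rv_1^{k-r},\\
\Phi_h^-(x,u)&=\mathbf 1_{\cO_p^\times}(x_1)\,\sgb(x_1)^k\sum_qh_q(-x_2/x_1)\,u_1^qu_2^{k-q}.
\end{align*}
Our hypothesis says that $\varphi_1$ and $\varphi_2$ agree on $K_p^\times$. Hence $\omega=\sigma^{k+2}\sgb^{-k}|\cdot|$ on $K_p^\times$. The central units act on $\Phi_h^\pm$ by $\omega^{-1}$, so $J(\Phi_h^\pm)$ is defined. It is continuous in $h\in A^\pm$.

\emph{Step 2: the lifts agree on $A^{\rm lp}$.} Let $h=h_0\sigma^q\sgb^r$ with $h_0$ locally constant. Put
\[
Q=u_1^qu_2^{k-q}(-v_2)^rv_1^{k-r},\qquad\phi(y)=\mathbf 1_{\cO_p^\times}(y_2)h_0(y_1/y_2),\qquad\phi'(x)=\phi(-x_2,x_1).
\]
As elements of $\cP_2$, we have $\Phi_h^+=Q\otimes\widehat\phi$ and $\Phi_h^-=Q\otimes\phi'$.

The formula for $\omega$ shows that the map $F\mapsto J(Q\otimes F)$ on $\cS(K_p^2)$ takes the same value at $F$ and at $|t|F(t\,\cdot)$, for every $t\in K_p^\times$. We claim that any such linear map depends only on the line integrals $\int_{K_p}F(tx)\,dt$ for $x\neq0$. The line integrals satisfy the same relations. Modulo these relations, $F$ equals $(1-N\gp)^{-1}(F-F(\varpi_\gp\,\cdot))$, which vanishes near $0$. Scaling each shell and averaging over $\cO_p^\times$, we may then assume that $F$ is $\cO_p^\times$-invariant and supported on primitive vectors. Such a function is determined by its line integrals, which proves the claim.

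By Fourier inversion, the integral of $\widehat\phi$ over a line equals the integral of $\phi$ over the orthogonal line:
\[
\int\widehat\phi(tx)\,dt=\int\phi(-tx_2,tx_1)\,dt=\int\phi'(tx)\,dt .
\]
Hence $J(\Phi_h^+)=J(\Phi_h^-)$. So the two lifts glue to functionals $\Psi'(g)\{a,b\}$ on $A'=A^++A^-$.

\emph{Step 3: equivariance.} At $p$, the twisted action is
\[
g*(Q\otimes F)=\sgb(\det g)^{-k}Q\big(u\,\sigma({}^tg^{-1}),v\,\sgb(g)\big)\otimes\varphi_1(\det g)|\det g|\,F(xg).
\]
On the first factor, $\gamma^{-1}$ acts as $\gamma$ does on $V$, for every $\gamma\in\Sigma$. It follows that $\gamma^{-1}*\Phi_h^-=\Phi_{h|\gamma}^-$ for $\gamma\in I_p$. For $h$ as in Step 2, it also follows that
\[
\sum_j\gamma_j*\Phi^-_{h|\gamma_j}=\lambda_\gp\,Q\otimes|\varpi_\gp|\,\phi'(\varpi_\gp\,\cdot).
\]
So on $A^{\rm lp}$, the symbol $\Psi'$ is $I_p$-equivariant and satisfies $U_\gp\Psi'=\lambda_\gp\Psi'$. By density the same holds on $A^+$ and on $A^-$, hence on $A'$.

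\emph{Step 4: growth.} The set $G(K)\backslash G(\A_f)/\cU'$ is finite. Each group $\Gamma=G(K)\cap g\cU'g^{-1}$ is finitely generated and has finitely many orbits of cusps. So the divisors of degree zero on $\PP^1(K)\cap g^pC$ form a finitely generated $\Z[\Gamma]$-module. Thus every value of $\Psi'$ is an integral combination of $I_p$-translates of finitely many functionals.

Each of these functionals is bounded for $\|\cdot\|_0$. Indeed, a convergent series in $A'$ splits, monomial by monomial, into elements of $A^+$ and $A^-$ of no larger norm. As $I_p$ acts isometrically, all values of $\Psi'$ have a common bound. Applying $U_p^n\Psi'=\lambda_p^n\Psi'$, we obtain a constant $c$ with
\begin{equation}\label{growth}
|\Psi'(g)\{a,b\}(h)|_p\leqslant c\,p^{n(k+1)}\|h\|_n\qquad(h\in A')
\end{equation}
for all $g,a,b$ and $n$.

\emph{Step 5: extension to $A$.} Let $h\in A$. On each coset of $p^n\cO_p$, replace $h$ by its Taylor polynomial of total degree $2k+1$ at some point of that coset. Call the result $h_n$. A monomial $\sigma^q\sgb^r$ with $q+r\leqslant2k+1$ has $q\leqslant k$ or $r\leqslant k$, so $h_n\in A'$. Moreover $\|h-h_n\|_n=O(p^{-n(2k+2)})$.

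By \eqref{growth}, $\Psi'(h_{n+1}-h_n)$ has absolute value $O(p^{-n(k+1)})$. So we may define $\Psi_f(h)=\lim\Psi'(h_n)$. By \eqref{growth} again, every sequence in $A'$ with $\|h-h_n\|_n=o(p^{-n(k+1)})$ gives the same limit. This condition is preserved by sums and by the action of $\Sigma$. Hence $\Psi_f$ is a partial symbol extending $\Psi'$. It satisfies i), the eigenvalue equation and the bound \eqref{growth}.

\emph{Step 6: the Mellin transform.} Let $h=\kappa\mathbf 1_{\cO_p^\times}$. If $\bar s(\kappa)=r\in\{0,\dots,k\}$, then $h\in A^+$ and $\Phi_h^+=\phi_\chi^+\otimes\phi''$. Here $\phi''=(\sigma^k\sgb^r\kappa^{-1})(y)(-v)^r$ on units, so $W_p\phi''=\phi_{\chi'}^-$.

If $s(\kappa)=q\in\{0,\dots,k\}$, then $h\in A^-$ and $\Phi_h^-=\phi_\chi^-\otimes\phi''$. Here $\phi''=(\kappa\sigma^{-q})(-x)u^{k-q}$ on units, so $W_p\phi''=\phi_{\chi'}^+$. In both cases, iii) follows as in \eqref{factor}.
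\end{proof}

\subsection{Removing the condition at the cusps}

Put $f^0=f_{\chi_1}\otimes i\widehat f_{\chi_2}$, and note that $(i\widehat f_{\chi_2})^\dagger=f_{\chi_2^c}$. The first factor is supported on $\widehat\cO^p$, is periodic modulo $\gn_1$, and transforms by $\chi_1^{-1}$ under units. The second is supported on $\gn_2^{-1}\mathcal D^{-1}$, is periodic modulo $\mathcal D^{-1}$, and transforms by $\chi_2$. Hence $f^0$ is fixed by $\cU^p$.

If $\gn_1$ or $\gn_2$ is trivial, the cusps $0$ and $\infty$ are not good for $f^0$. We therefore use $f^\gq=(r_\gq\otimes r_\gq)f^0$, for a prime $\gq\nmid\gn p$.

\begin{theorem}\label{class}
In situations \textup{(S)} and \textup{(N)}, there is a class $\xi(\chi_1,\chi_2)\in H^1(\cU,D)$ with central character $\chi_1\chi_2\bN$, with $T_\gq$-eigenvalue $\chi_1(\gq)+\chi_2(\gq)$ for $\gq\nmid\gn p$, and with $U_\gq$-eigenvalue $\lambda_\gq$ for $\gq\mid p$. Its Mellin transform is a distribution of order $\leqslant v_p(\lambda_p)$. Its value at $\kappa$ is $L_p^\pm(\chi)L_p^\mp(\chi')$ whenever $\chi,\chi'\notin\{1,\bN\}$.
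\end{theorem}

\begin{proof}
For $\gq\nmid\gn p$, let $\pi_\gq$ be the largest quotient of $(\cS(K_\gq^2),*)$ with central character $\chi_1\chi_2\bN$. The local factor of $f^0$ is a multiple of the characteristic function $\mathbf 1_L$ of a lattice. The sum of the $\mathbf 1_{L'}$, over the lattices $L'$ containing $L$ with index $N\gq$, is $\mathbf 1_{\varpi_\gq^{-1}L}+N\gq\,\mathbf 1_L$. So the image of $\mathbf 1_L$ in $\pi_\gq$ has $T_\gq$-eigenvalue $\chi_1(\gq)+\chi_2(\gq)$.

On $\pi_\gq$, the operator $r_\gq\otimes r_\gq$ acts as a non-zero Laurent polynomial $R_\gq$ in $\diag(\varpi_\gq,1)$, and
\[
R_\gq(\kappa)=r_\gq(\chi_1\kappa\bN)\,r_\gq((\chi_2\kappa)^{-1}).
\]

Call $\gq$ \emph{generic} if $\chi_1\chi_2^{-1}(\gq)\neq N\gq^{\pm1}$. Since $\chi_1\chi_2^{-1}\neq\bN^{\pm1}$, there are infinitely many generic primes. For generic $\gq$, the origin does not contribute to $\pi_\gq$, which is then an irreducible unramified principal series \cite[\S3]{JL} with spherical vector $\mathbf 1_L$. The Kirillov model shows that the translates of this vector by powers of $\diag(\varpi_\gq,1)$ are linearly independent. So $R_\gq\mathbf 1_L\neq0$, and there is an element $S_\gq$ of the Hecke algebra of $G(K_\gq)$ with $S_\gq R_\gq\mathbf 1_L=\mathbf 1_L$ in $\pi_\gq$.

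Let $\gq\neq\gr$, and let $f^{\gq\gr}$ be $f^0$ modified at both primes. The local factor of $f^\gr$ at $\gr$ makes a neighbourhood of $\{0,\infty\}$ good, with no condition at $\gq$. So as the local factor of $f^\gr$ at $\gq$ varies, $[\Psi_f]$ defines a $G(K_\gq)$-equivariant map on $\pi_\gq$. Hence
\[
R_\gq[\Psi_{f^\gr}]=[\Psi_{f^{\gq\gr}}],\qquad\text{and}\qquad S_\gq[\Psi_{f^{\gq\gr}}]=[\Psi_{f^\gr}]\ \text{ if $\gq$ is generic.}
\]
For generic $\gr$, put $\xi=S_\gr[\Psi_{f^\gr}]$. This equals $S_\gr S_\gq[\Psi_{f^{\gq\gr}}]$ for any other generic $\gq$, so it is independent of $\gr$. To check invariance or an eigenvalue at a given prime, choose $\gr$ different from that prime. We find that $\xi$ has level $\cU$ and the stated eigenvalues. In the same way, $R_\gq\xi=[\Psi_{f^\gq}]$ for every $\gq\nmid\gn p$.

The class of $\gq$ in $\mathrm{Cl}_K(p^\infty)$ has infinite order, so $R_\gq$ is not identically zero on any component of $\gX$. Thus $\Mel(\xi)=\Mel(\Psi_{f^\gq})/R_\gq$.

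Suppose that none of the characters $\chi_1\kappa$, $\chi_1\kappa\bN$, $\chi_2\kappa$, $\chi_2\kappa\bN$ is trivial. At most two of them have finite order, and the kernels of the others are nowhere dense. So the four kernels do not cover the ray class group, and $R_\gq(\kappa)\neq0$ for some $\gq$. For such $\kappa$, Proposition \ref{symbol} iii) and \eqref{Wt} give the stated value.

This also shows that $\Mel(\xi)$ is analytic outside at most four points of the smooth surface $\gX$, and hence everywhere. Finally, the supremum norm on the bidisc of radius $\rho$ is multiplicative and non-decreasing in $\rho$. So division by $R_\gq$ does not increase the order.
\end{proof}

\subsection{Interpolation and non-vanishing}

\begin{proof}[Proof of Theorem \ref{A} \textup{i)} and Theorem \ref{B}]
Put $\xi_\cF=\xi(\tilde\varphi_1,\tilde\varphi_2)$. For a standard pair, the weight in (S) is $(k,\ell)$, and the eigenvalues $\lambda_\gq$ are those of the adapted $p$-stabilization. So Theorem \ref{class} gives the growth and the product formulas. In the split case, the formula holds for all $\kappa$ by continuity.

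In the non-split case, the formulas and continuity along the curves determine the values at all Hecke characters of infinity type $(q,r)$ with $q,r\geqslant0$ and $q+r\leqslant k+1$. These characters span the locally polynomial functions of degree $\leqslant k+1$. A distribution of order $\leqslant k+1$ that kills them is zero, by Taylor approximation as in Step 5. This proves Theorem \ref{B}.

Let $\psi$ be as in Theorem \ref{A}. The characters $\psi_1=\varphi_1\psi|\cdot|$ and $\psi_2=(\varphi_2\psi)^c|\cdot|$ have infinity types $(q+1,r-\ell)$ and $(r+1,q-k)$. So Proposition \ref{katzinterp} applies to both. The archimedean factors multiply to
\[
\Omega^{k+\ell+2}(-2\pi i)^{k+\ell-q-r}q!\,r!.
\]
For each prime above $p$ there is one factor $E^-$ and one factor $E^+$. The factors $E^-$ turn $L(\psi_1,0)L(\psi_2,0)$ into $L(\cF,\psi,1)$. The factor $E^+$ belonging to $\gq$ is $(N\gq^{1/2}/\lambda_\gq)^d\lambda_\gq^{-t_\gq}Z_\gq(\psi)\tau_\gq(\psi)$. This proves \eqref{interp}.

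Next we show that $L_p(\cF,\tilde\psi)\neq0$ for infinitely many $\psi$ of finite order. For split $p$, this holds because $L_p(\cF,-)$ is a non-zero measure. For non-split $p$, let $\psi$ be the composite of the norm with a Dirichlet character of large $p$-power conductor. Each $L(\varphi_i\psi,1)$ is then a twisted $L$-value of a newform of weight $k+2$. If $k\geqslant1$, it is non-zero by the functional equation, since unitary Hecke $L$-functions do not vanish on $\mathrm{Re}\,s\geqslant1$. If $k=0$, Rohrlich's theorem \cite{Roh} says that all but finitely many of these twisted central values are non-zero.

Choose a split prime $\gq\nmid\gn p$. Each $\varphi_i(\gq)$ generates a positive power of $\gq$ or of $\bar\gq$, so $R_\gq(\tilde\psi)\neq0$ for every $\psi$ of finite order. By Lemma \ref{bdrysym} ii), the class $R_\gq\xi_\cF=[\Psi_{f^\gq}]$ has non-zero specialization. Hence so does $\xi_\cF$.
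\end{proof}

\begin{remark}
i) For split $p$, the product formula and \eqref{interp} only use that $\varphi_1$ is unramified at $\gp$ and that $\varphi_2$ is unramified at $\gpb$. They therefore also hold with a nebentypus at $p$, which multiplies $\nu$ by a character of finite order.

ii) Apart from standard pairs and their reversals, an Eisenstein pair consists of a character of finite order and a character $\varphi$ of infinity type $(-k-1,-\ell-1)$. For $\psi$ as in Theorem \ref{A}, the function $L(\varphi\psi,s)$ has a trivial zero at $s=1$ unless $\varphi\psi|\cdot|=1$. So all but at most two of the values to be interpolated vanish. This is why Theorem \ref{A} concerns standard pairs.
\end{remark}

\section{The boundary and critical slopes}

In this section we study overconvergent classes at the cusps, and prove Theorem \ref{A} ii) and Theorem \ref{C}. Throughout, $D=D_{k,\ell}$.

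\subsection{Vanishing at the cusps}

Put $H^i_\partial(M)=H^i(B(K),\cA(M))$. For $g\in G(\A_f)$, the group $N_g=g^{-1}N(K)g\cap\cU$ is isomorphic to $\Z^2$, and a class $\xi\in H_\partial^i(M)$ has a value $\xi(g)\in H^i(N_g,M)$. These values determine $\xi$, by Shapiro's lemma and the finiteness of $\cO^\times$. They satisfy $\xi(bgu)=u_p^{-1}\xi(g)$ for $b\in B(K)$ and $u\in\cU$.

Cocycles of $N_g$ with values in $D$ extend continuously to its closure $\overline N_g\cong\Z_p^2$ in $I_p$. So $\overline N_g$ acts trivially on the cohomology. Since $N(K)$ is dense in $N(\A_f)$, it follows that $\xi(ng)=\xi(g)$ for all $n\in N(\A_f)$.

We say that $g$ is \emph{upper} at $\gq\mid p$ if $g_\gq\in B(K_\gq)I_\gq$. By weak approximation, we may always assume that $g_\gq$ is $1$ or $w=\sm0110$.

\begin{lemma}\label{bdry}
Let $\xi\in H^i_\partial(D)$ with $i\leqslant1$.

\textup{i)} If $g$ is upper at every prime above $p$, then $\xi(g)=0$.

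\textup{ii)} Suppose that $p$ splits and $U_\gq\xi=\lambda_\gq\xi$ with $v_p(\lambda_\gq)>0$. If $g$ is upper at $\gq$, then $\xi(g)=0$.

\textup{iii)} Suppose that the hypothesis of \textup{ii)} holds at both primes, with $\lambda_p\neq0$ and $\xi\neq0$. Then some positive power of $\lambda_p$ is a power of $p$.
\end{lemma}

\begin{proof}
i) Take $g_p=1$. A basis of $N_g$ acts by translation by a $\Z_p$-basis of $\cO_p$. Under the Amice transform, $H^\bullet(N_g,D)$ is the Koszul cohomology of the two coordinates of the bidisc. These form a regular sequence, so the cohomology vanishes in degrees $0$ and $1$.

ii) By symmetry and i), take $\gq=\gpb$, $g_\gpb=1$ and $g_\gp=w$. Then $\overline N_g$ contains the translations $n(t)$, for $t\in\Z_p$, in the variable $z_\gpb$. The operator $n(1)-1$ is injective on $D$, which settles the case $i=0$. Its cokernel is the space of distributions in $z_\gp$.

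Let $i=1$, and let $c$ be a cocycle representing $\xi(g)$. The image of $c(n(t))$ in this cokernel is $t\,m(g)$, for a distribution $m(g)$ depending only on $\xi(g)$. If $m(g)=0$, we can change $c$ by a coboundary so that $c(n(1))=0$. All values of $c$ are then fixed by $n(1)$, so $c=0$. It remains to show that $m(g)=0$.

The operator $U_\gpb^r$ is a sum over the $p^r$ matrices $\gamma=\sm{p^r}j01$ at $\gpb$, and $\gamma^{-1}n(t)\gamma=n(t/p^r)$. Using invariance under $N(\A_f)$, we get
\[
\lambda_\gpb^r\,m(g)=\sum_\gamma p^{-r}m(g\gamma)=m(\diag(\varpi_\gpb^r,1)g).
\]
For a suitable $r>0$ and a suitable generator $\beta$ of $\gpb^r$, we have $\diag(\varpi_\gpb^r,1)g=\diag(\beta,1)gu$ with $u\in\cU$ and $u_p$ diagonal. So $\lambda_\gpb^rm(g)$ is a unit times $u_\gp^{-1}m(g)$. Since $u_\gp$ preserves the norms and $|\lambda_\gpb|_p<1$, we conclude that $m(g)=0$.

iii) By ii), there is $g$ with $g_p=(w,w)$ and $\xi(g)\neq0$. In the sum defining $U_p^r$ at $g$, every term with $j\neq0$ is upper at some prime, and so vanishes. Let $\gamma=\diag(p^r,1)\in\Sigma$ be the remaining matrix. For a suitable $r>0$, we have $g\gamma\in\diag(1,p^r)\,g\,\cU^p$, where $\diag(1,p^r)\in B(K)$. Thus $\xi(g)$ is an eigenvector, with eigenvalue $\lambda_p^r$, of the operator $\gamma_*$. This operator is $\gamma$ in degree $0$, and is given by $(\gamma_*c)(n)=\gamma\,c(n^{p^r})$ in degree $1$.

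Let $D_m\subset D$ be the annihilator of the functions vanishing to order $m$ at $0$. It is finite-dimensional and stable under $N_g$ and $\gamma$. On each quotient $D_{j+1}/D_j$, the group $N_g$ acts trivially and $\gamma$ acts by $p^{rj}$. So the eigenvalues of $\gamma_*$ on $H^i(N_g,D_m)$ are powers of $p$.

If $h$ vanishes to order $m$ at $0$, then $\|h|\gamma^M\|_n\leqslant p^{-m(rM-n)}\|h\|_n$ for $rM\geqslant n$. Take $m>v_p(\lambda_p)$. A geometric series then inverts $\gamma_*-\lambda_p^r$ on $D/D_m$ and on its cocycles. Hence $\xi(g)$ comes from $H^i(N_g,D_m)$, and $\lambda_p^r$ is a power of $p$.
\end{proof}

\subsection{The obstruction to lifting}

Let $I(\varphi_1,\varphi_2)$ be the representation of $G(\A_f)$ obtained by normalized induction from $(\varphi_1|\cdot|^{1/2},\varphi_2|\cdot|^{1/2})$. We use the following results of Harder \cite{Har}, for a standard pair.

The part of the classical boundary cohomology of degree one with the given Hecke eigenvalues is $I(\varphi_1,\varphi_2)\oplus I(\varphi_2,\varphi_1)$. The value at $g$ of a class $(\phi_1,\phi_2)$ is zero if and only if $\phi_1(g)=\phi_2(g)=0$. The image of the global cohomology in this sum is the graph of the standard intertwining operator. The kernel of restriction to the boundary is cuspidal, so by \cite{JS} it does not contain these eigenvalues.

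If $|k-\ell|\notin\{1,2\}$, the intertwining operator is an isomorphism. Indeed, all the local principal series are irreducible. The inducing character lies on the unitary axis if $k=\ell$, and in the range of absolute convergence if $|k-\ell|\geqslant3$.

\begin{proof}[Proof of Theorem \ref{A} \textup{ii)}]
Suppose that an eigenclass $\xi$ has non-zero specialization. By the above, the specialization restricts on the boundary to a pair $(\phi_1,\phi_2)$ of non-zero eigenvectors.

We have $\varphi_1(\gq)\neq\varphi_2(\gq)$ for each $\gq\mid p$. For split $p$ this follows from the valuations, and for non-split $p$ it holds because $\cF$ is not adapted. So $U_\gq$ has two distinct eigenvalues on the two-dimensional space of Iwahori-fixed vectors of each local principal series. Hence $\phi_i$ is a tensor product of local eigenvectors at the primes above $p$ and a vector away from $p$.

In the $i$-th summand, the formula for $U_\gq$ gives $(U_\gq\phi)(1)=\varphi_i(\gq)\phi(1)$. Evaluation at $1$ is a non-zero functional, and it kills the eigenvector with the other eigenvalue. So the local eigenvector with eigenvalue $\varphi_i(\gq)$ is non-zero at $1$.

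If $p$ does not split, choose $i$ with $\lambda_\gp=\varphi_i(\gp)$. Then $\phi_i(g)\neq0$ for some $g$ with $g_p=1$, which contradicts Lemma \ref{bdry} i). If $p$ splits, then $\lambda_\gp=\varphi_2(\gp)$ or $\lambda_\gpb=\varphi_1(\gpb)$. This eigenvalue has positive valuation, and $\phi_2$ or $\phi_1$ is non-zero at some $g$ that is upper at the corresponding prime. This contradicts Lemma \ref{bdry} ii).
\end{proof}

\subsection{Critical \texorpdfstring{$p$}{p}-stabilizations at split primes}

\begin{proof}[Proof of Theorem \ref{C}]
We have $h_\gp=-a_1$ and $h_\gpb=-b_2$. Apply Theorem \ref{class} to $(\tilde\varphi_1,\tilde\varphi_2)$. At $\gp$, the weight $(\nu,\epsilon)$ is $(z^k,1)$ if $h_\gp=0$, and $(z^{-k-2},z^{k+1})$ if $h_\gp=k+1$. The same holds at $\gpb$ with $\ell$ in place of $k$. Bol's identity
\[
\partial^{k+1}\big[(cz+d)^kh(\gamma z)\big]=(\det\gamma)^{k+1}(cz+d)^{-k-2}h^{(k+1)}(\gamma z)
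\]
shows that the transpose of $\partial_\gp^{h_\gp}\partial_\gpb^{h_\gpb}$ is an $I_p$-equivariant map $\vartheta:D_{\nu,\epsilon}\to D_{k,\ell}$. It also shows that $U_\gq\vartheta=p^{h_\gq}\vartheta U_\gq$.

Put $\xi_\cF=\vartheta\,\xi(\tilde\varphi_1,\tilde\varphi_2)$. Since $p^{h_\gp}\tilde\varphi_1(\varpi_\gp)=\varphi_1(\gp)$ and $p^{h_\gpb}\tilde\varphi_2(\varpi_\gpb)=\varphi_2(\gpb)$, this is an eigenclass for $\cF$. On $\cO_p^\times$ we have
\[
\partial_\gp^{h_\gp}\partial_\gpb^{h_\gpb}\kappa=\prod_{j=0}^{h_\gp-1}(s(\kappa)-j)\prod_{j=0}^{h_\gpb-1}(\bar s(\kappa)-j)\cdot\kappa\epsilon^{-1}.
\]
Together with Theorem \ref{class}, this gives the stated Mellin transform. That function is non-zero, so $\xi_\cF\neq0$.

Now suppose $(h_\gp,h_\gpb)=(k+1,\ell+1)$. Let $\mathrm{Symb}_\cU(D)$ be the space of symbols defined on all cusps. There is a Hecke-equivariant exact sequence
\[
H^0_\partial(D)\to\mathrm{Symb}_\cU(D)\to H^1(\cU,D)\to H^1_\partial(D).
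\]
These spaces admit slope decompositions for $U_p$ (see \cite{Urb}). So their generalized $(\lambda_\gp,\lambda_\gpb)$-eigenspaces are finite-dimensional, and again form an exact sequence.

The algebraic integer $\lambda_p=\varphi_1(\gp)\varphi_2(\gpb)$ generates the ideal $\gp^{k+\ell+2}$. So no positive power of it is a power of $p$. By Lemma \ref{bdry} iii), the two outer generalized eigenspaces vanish. The middle map is therefore an isomorphism on the generalized eigenspaces, and $\xi_\cF$ comes from a unique eigensymbol. By Definition \ref{melclass} with $R=1$, the Mellin transform of this symbol is the function in the theorem.
\end{proof}

\end{document}
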